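\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Explicit quasi-potentials]{Classification of the boundary driven
diffusive systems whose quasi-potential is given by a boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a few one-dimensional lattice gases between two reservoirs, the
quasi-potential is a local functional of the density and of an auxiliary
profile, which solves a boundary value problem. We determine the diffusive
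systems which admit such a representation, allowing any finite number of
auxiliary fields and derivatives of any order. In dimension one it exists for
all boundary densities if and only if either the derivative of the mobility is
proportional to the diffusion coefficient, or the diffusion coefficient is
constant and the mobility is quadratic. In higher dimension only the first
family, whose quasi-potential is local, remains. In particular, the formula of
Derrida, Lebowitz and Speer for the symmetric exclusion process has no analogue
of this kind in dimension two or more.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A diffusive system placed between two reservoirs at different densities reaches
a stationary state which carries a current. The probability of an atypical
density profile in this state is governed by the quasi-potential, which takes
the place of the equilibrium free energy. It is usually nonlocal, because the
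state has long range correlations \cite{Sp}. The subject is reviewed in
\cite{B4,De}.

On the macroscopic scale the system is specified by a diffusion coefficient
$D(\rho)$, a mobility $\chi(\rho)$, an external field $E$ and the reservoir
densities $\rho_\pm$. The quasi-potential $V(\rho)$ is the least action needed
to reach the profile $\rho$ from the stationary one. It is thus defined by a
variational problem over space-time paths.

In some cases time can be eliminated. Derrida, Lebowitz and Speer \cite{DLS}
found, for the one-dimensional symmetric exclusion process, a formula of the
form
\begin{equation}
\label{intro}
V(\rho) \;=\; \int_{-1}^1 G(\rho,\varphi,\varphi')\,dx \;,
\end{equation}
where the auxiliary profile $\varphi$ solves a second order boundary value
problem in which $\rho$ is a datum. It was rederived from the dynamics in
\cite{B1}. Enaud and Derrida \cite{ED} obtained a similar formula in the
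presence of a weak field. Bertini, Gabrielli and Landim \cite{BGLa} proved it by
showing that \eqref{intro} solves the Hamilton--Jacobi equation and that,
along the optimal path, $\varphi$ follows the hydrodynamic equation; see
\cite{B3} for the remaining values of the field. Further instances are in
\cite{BGLe,CFFGR,SS}, and \cite{GI} relates formulas of this kind to matrix
product states.

All these nonlocal examples are one-dimensional, with constant $D$ and quadratic
$\chi$. The problem of extending \eqref{intro} to other transport coefficients,
or to higher dimension, is as old as the formula. Bertini, Gabrielli and
Lebowitz \cite{BGLe} observed that one particular form of $G$ requires a
stringent relation between $D$ and $\chi$. This leaves open other choices of
$G$, several auxiliary profiles, higher derivatives, and partial differential
equations. Such extensions are not implausible: in the inviscid limit, formulas
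with an auxiliary profile exist for a large class of fluxes \cite{Ba}. For
general diffusive systems, as far as we know, only perturbative expansions
are available \cite{BD,SS}.

We settle this problem for all the formulas in which $V$ is the integral of a
local function of $\rho$ and of finitely many fields, determined from $\rho$ by
a well posed, noncharacteristic system of differential equations. We call them
formulas of finite type. The answer is expressed in terms of
\[
\beta \;:=\; (\chi'/D)' \;.
\]
If $\beta=0$ the quasi-potential is local. Otherwise, a formula of finite type
exists for all boundary densities exactly when the dimension is one, $D$ is
constant and $\chi$ is quadratic.

The proof runs the scheme of \cite{BGLa} in the opposite direction. There, a
functional with an auxiliary profile is shown to be compatible with the optimal
paths. Here we ask what this compatibility imposes on an unknown functional of
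the same kind. At second order in $\rho-\bar\rho$, where $\bar\rho$ is the
stationary profile, it gives a condition at the reservoirs, which forces $\beta$
to be constant. At third order it requires that one polynomial in three wave
vectors divides another. This forces $D$ to be constant and the dimension to be
one.

The equations for the correlation functions which underlie this expansion are
known \cite{Sp,B2}, and so is the covariance of the weakly asymmetric exclusion
process \cite{DELO}. The divisibility argument is in the spirit of the resonance
tests for integrability of Zakharov and Schulman \cite{ZS}.

Three limitations should be stated. We work with the macroscopic action, for
densities in a compact interval. We do not exclude formulas involving an
additional variable, such as the definition of $V$ itself. Finally, we do not
treat the exceptional case in which $\beta$ is not constant but $\beta'$
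vanishes at both $\rho_-$ and $\rho_+$.

In Section~\ref{sec3} we expand the quasi-potential near the stationary profile.
Section~\ref{sec4} treats the solvable models. The two obstructions are proved
in Sections~\ref{sec5} and \ref{sec6}.

\section{Notation and Results}
\label{sec2}

\subsection*{The boundary driven system}

Let $\Omega:=(-1,1)\times\bb T^{d-1}$, $d\ge1$, where $\bb T$ is the circle of
length one. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner
product and the norm of $L_2(\Omega)$, and $\partial_1$ for the derivative in
the first coordinate $x_1$.

The density takes values in a compact interval $\mc I$. The functions $D$ and
$\chi$ are smooth on $\mc I$, with $D>0$ on $\mc I$ and $\chi>0$ in its
interior. Fix $E\in\bb R$ and two interior points $\rho_-<\rho_+$. Define $U$
and $s$ by $U'=D$ and $s''=D/\chi$, and set
\[
\kappa:=\chi/D\;,\qquad \gamma:=\chi'/D\;,\qquad \beta:=\gamma'\;.
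\]
The hydrodynamic equation is
\begin{equation}
\label{hyd}
\partial_t\rho+E\,\partial_1\chi(\rho)=\Delta U(\rho)\;,\qquad
\rho|_{x_1=\pm1}=\rho_\pm\;.
\end{equation}
There is a unique $J$ such that $E\chi-J>0$ on $[\rho_-,\rho_+]$ and
$\int_{\rho_-}^{\rho_+}D/(E\chi-J)\,d\rho=2$. The stationary profile
$\bar\rho=\bar\rho(x_1)$ is given by
\begin{equation}
\label{stat}
D(\bar\rho)\,m=E\chi(\bar\rho)-J\;,\qquad m:=\partial_1\bar\rho>0\;.
\end{equation}
The constant $J$ is the stationary current. We always assume $J\ne0$, that is,
the system is out of equilibrium.

\subsection*{The quasi-potential}

A \emph{path} is a weakly continuous family $\pi_t:\Omega\to\mc I$, $t\le0$,
which equals $\bar\rho$ for all sufficiently negative $t$. Let $\mc W$ be the
Hilbert space of the functions $H$ on $(-\infty,0)\times\Omega$ such that $H$ is
square integrable in time with values in $H^2(\Omega)\cap H^1_0(\Omega)$, and
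$\partial_tH$ is square integrable. For $H\in\mc W$ set
\begin{align*}
I_H(\pi):=\langle\pi_0-\bar\rho,H_0\rangle-\int_{-\infty}^0\Big\{
&\langle\pi-\bar\rho,\partial_tH\rangle
+\langle U(\pi)-U(\bar\rho),\Delta H\rangle\\
&+E\langle\chi(\pi)-\chi(\bar\rho),\partial_1H\rangle
+\langle\chi(\pi),|\nabla H|^2\rangle\Big\}\,dt\;.
\end{align*}
The action and the quasi-potential are
\begin{equation}
\label{qp}
I(\pi):=\sup_{H\in\mc W}I_H(\pi)\;,\qquad
V(\rho):=\inf\{I(\pi):\pi_0=\rho\}\;.
\end{equation}
By density the supremum may be restricted to smooth $H$. Up to a change of the
unit of time, this is the definition in \cite{BGLa}. There the action is also
declared infinite on paths of infinite energy. This makes no difference below,
since our upper bounds use only paths of finite energy.

\subsection*{Formulas of finite type}

Fix integers $n,\nu,\nu'\ge1$. For $Y:\overline\Omega\to\bb R^\nu$, let $\jet Y$
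be the collection of its derivatives of order at most $n$. Let $\jet_\partial Y$
be the pair of traces of $\jet Y$ on the two faces of $\Omega$, regarded as a
function on $\bb T^{d-1}$. Consider a boundary value problem
\begin{equation}
\label{bvp}
F(x_1,\jet\rho,\jet Y)=0\ \text{ in }\Omega\;,\qquad
F_\partial(\jet_\partial Y)=0\ \text{ on }\bb T^{d-1}\;,
\end{equation}
and a functional
\begin{equation}
\label{fun}
\mc G(\rho,Y):=\int_\Omega G(x_1,\jet\rho,\jet Y)\,dx
+\int_{\bb T^{d-1}}G_\partial(\jet_\partial Y)\;.
\end{equation}
Here $F$, $F_\partial$, $G$, $G_\partial$ are smooth, $F$ takes values in
$\bb R^\nu$, and $F_\partial$ in $\bb R^{\nu'}$. They need only be defined near
the values which occur below, and may depend in any way on $D$, $\chi$, $E$ and
$\rho_\pm$.

\begin{definition}
\label{def}
The quasi-potential is \emph{of finite type} if there are data as above, and a
smooth solution $\bar Y=\bar Y(x_1)$ of \eqref{bvp} for $\rho=\bar\rho$, with
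the following properties.
\begin{itemize}
\item[(F1)] For each $r\in C^\infty_c(\Omega)$ and all small $|\epsilon|$,
problem \eqref{bvp} with $\rho=\bar\rho+\epsilon r$ has a solution $Y^\epsilon$,
smooth in $(\epsilon,x)$, such that $Y^0=\bar Y$ and
$V(\rho)=\mc G(\rho,Y^\epsilon)$.
\item[(F2)] The linearization $\mc F$ of \eqref{bvp} with respect to $Y$ at
$(\bar\rho,\bar Y)$ is a bijection from $C^\infty(\overline\Omega)^\nu$ onto
$C^\infty(\overline\Omega)^\nu\times C^\infty(\bb T^{d-1})^{\nu'}$. In the
interior equation, the matrix multiplying $\partial_1^nY$ is invertible for
every $x_1\in[-1,1]$.
\end{itemize}
\end{definition}

The formula is required only near $\bar\rho$, and \eqref{bvp} need be neither
variational nor elliptic. For $d=1$, condition (F2) says that the equation can
be solved for the highest derivative and that $\bar Y$ is a nondegenerate
solution. Scalar unknowns such as Lagrange multipliers, and iterated integrals
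of $\rho$, are then included, as they solve ordinary differential equations.

\subsection*{The classification}

We first describe the solvable models. The formulas are known for the standard
examples \cite{B1,B3,BGLa,BGLe,SS}, and we prove them in the generality needed
here. If $D$ is constant we may take $D=1$, by dividing $\chi$ by $D$ and
rescaling time. Set $\bar\varphi:=s'(\bar\rho)$, $f:=(s')^{-1}$ and
$q(p):=p(p-E)$. By \eqref{stat},
$q(\bar\varphi')=-JD(\bar\rho)m/\chi(\bar\rho)^2$ does not vanish.

\begin{theorem}
\label{t:yes}
In the following cases $V$ is of finite type. The formulas hold for
$\rho=\bar\rho+\epsilon r$, with $r\in C_c^\infty(\Omega)$ and $|\epsilon|$
small.
\begin{enumerate}
\item[(i)] If $\beta=0$ on $\mc I$, then
$V(\rho)=\int_\Omega\{s(\rho)-s(\bar\rho)-\bar\varphi\,(\rho-\bar\rho)\}\,dx$.
\item[(ii)] Let $d=1$, $D=1$, and let $\chi$ be quadratic with
$\beta=\chi''\ne0$. Choose $K_0$ and $K_1$ such that $K_0'=f-(2/\beta)\chi'(f)$
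and $K_1''=1/q$, and set
\[
\mc G(\rho,\varphi):=\int_{-1}^1\Big\{s(\rho)-\rho\varphi+K_0(\varphi)
+\frac2\beta K_1(\varphi')\Big\}\,dx\;.
\]
Then $V(\rho)=\mc G(\rho,\Phi(\rho))-\mc G(\bar\rho,\bar\varphi)$, where
$\Phi(\rho)$ is the solution close to $\bar\varphi$ of
\begin{equation}
\label{el}
\rho=f(\varphi)-\frac2\beta\,
\frac{\varphi''+\chi'(f(\varphi))\,q(\varphi')}{q(\varphi')}\;,\qquad
\varphi(\pm1)=s'(\rho_\pm)\;.
\end{equation}
\end{enumerate}
\end{theorem}

The main result is the converse. It concerns a single pair of boundary
densities.

\begin{theorem}
\label{t:no}
Assume that $V$ is of finite type. Then
\begin{enumerate}
\item[(i)] $\beta'(\rho_-)=\beta'(\rho_+)=0$.
\item[(ii)] If $\beta$ is a nonzero constant on $[\rho_-,\rho_+]$, then $D$ is
constant on this interval and $d=1$.
\end{enumerate}
\end{theorem}

For a given $\rho_-$, at most one value of $\rho_+$ gives $J=0$. Hence, if $V$
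is of finite type whenever $J\neq0$, item (i) shows that $\beta$ is constant,
and item (ii) applies. Together with Theorem~\ref{t:yes}, this gives the
classification.

\begin{corollary}
\label{t:cor}
Fix $d\ge1$ and $E\in\bb R$. The quasi-potential is of finite type for all
$\rho_-<\rho_+$ with $J\ne0$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\chi'$ is a constant multiple of $D$;
\item[(b)] $d=1$, $D$ is constant, and $\chi$ is a polynomial of degree two.
\end{enumerate}
\end{corollary}

Suppose that $D$ and $\chi$ are analytic and that (a) and (b) both fail. Then
Theorem~\ref{t:no} shows more: the pairs $(\rho_-,\rho_+)$ with $J\neq0$ for
which $V$ is of finite type form a discrete set. In the following examples there
is no such pair, whatever the field.
\begin{itemize}
\item The symmetric and weakly asymmetric exclusion processes in dimension
$d\ge2$. Here $D=1$ and $\beta=-2$. For $E=0$, the quasi-potential is the rate
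function of the stationary state \cite{BG}.
\item The gradient exclusion process of \cite{FLM}, with $D=1+2a\rho$,
$\chi=\rho(1-\rho)D$, $a>-1/2$ and $a\ne0$. Here $\beta'=-4a(1+2a)/D^3$.
\item The coefficients $D=\rho^{-2}$, $\chi=(1-\rho)(2\rho-1)/\rho$ of the
facilitated exclusion process. Here $\beta'=-4$.
\item Nonlinear heat conduction on a compact interval of positive temperatures,
with $D=\rho^a$, $\chi=\rho^{a+2}$ and $a\ne0,-2$. Here $\beta=a+2$.
\end{itemize}

\section{The quasi-potential near the stationary profile}
\label{sec3}

In this section we show that small approximate solutions of the Hamilton
equations determine $V$, and we deduce its expansion up to third order. We write
$\tn{\cdot}$ for the norm of $L_2((-\infty,0)\times\Omega)$. We begin with a
parabolic estimate which is uniform in time. It is applied below by duality,
as in \cite{PS}.

\begin{lemma}
\label{t:par}
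Let $A$ and $b$ be measurable on $(-\infty,0)\times\Omega$, with
$a^{-1}\le A\le a$ and $|b|\le a$ for some $a\geq 1$. For each square integrable
$z$ there is $H\in\mc W$ such that
\[
\partial_tH+A\,\Delta H+b\cdot\nabla H=-z\;,\qquad \|H\|_{\mc W}\le C\tn z\;,
\]
where $C$ depends only on $a$ and $d$.
\end{lemma}

\begin{proof}
Reverse time. It is enough to treat smooth $A$ and $b$ on an interval $[0,T]$,
with $C$ independent of $T$. The general case follows by approximating $A$ and
$b$ almost everywhere and taking a weak limit.

Let $\mc A:=A\Delta+b\cdot\nabla$. For $M\ge0$, let $\mc R_Mz$ be the solution
of $\partial_tH=\mc AH-MH+z$ with zero initial and boundary data. Norms below
are those of $L_2((0,T)\times\Omega)$. Multiplying the equation by $-\Delta H$,
we get $\|\Delta\mc R_Mz\|\le C\|z\|$ for some $M=M(a)$, which we fix. Since
\[
\mc R_0=\mc R_M+M\,\mc R_M\mc R_0=\mc R_M+M\,\mc R_0\mc R_M\;,
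\]
the first identity and the equation reduce the lemma to a bound on $\|\mc R_0\|$.

For large $\lambda=\lambda(a)$, the positive function
$\Theta=e^{2\lambda}-e^{\lambda x_1}$ satisfies $\mc A\Theta\le-c_0\Theta$ with
$c_0>0$. By the maximum principle,
\[
\|(\mc R_0z)_t\|_\infty\le C\int_0^te^{-c_0(t-t')}\|z_{t'}\|_\infty\,dt'\;.
\]
Let $\Pi$ be the projection on finitely many eigenfunctions of the Dirichlet
Laplacian, chosen so that $M\|(1-\Pi)\mc R_M\|\le1/2$. On the range of $\Pi$ the
$L_2$ and $L_\infty$ norms are equivalent, so $\|\mc R_0\Pi\|\le C$. The second
identity above now gives $\|\mc R_0\|\le C+\|\mc R_0\|/2$. As $\|\mc R_0\|$ is
finite for finite $T$, the bound follows.
\end{proof}

For a pair $(\rho,P)$ of functions on $(-\infty,0)\times\Omega$, set
\begin{align*}
R_1&:=\partial_t\rho-\Delta U(\rho)+E\,\partial_1\chi(\rho)
+2\nabla\cdot(\chi(\rho)\nabla P)\;,\\
R_2&:=\partial_tP+D(\rho)\Delta P+E\chi'(\rho)\,\partial_1P
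+\chi'(\rho)|\nabla P|^2\;.
\end{align*}
The Hamilton equations of the action are $R_1=R_2=0$. We denote by
$\tn{\cdot}_{-1}$ the norm of the square integrable functions of time with
values in $H^{-1}(\Omega)$.

\begin{lemma}
\label{t:ver}
There are $\delta,C>0$ with the following property. If $\rho-\bar\rho$ and $P$
belong to $\mc W$, and
$|\rho-\bar\rho|+|\nabla P|+\|D'\|_\infty|\Delta P|\le\delta$, then
\[
|V(\rho_0)-I_P(\rho)|\le C\big(\tn{R_1}_{-1}^2+\tn{R_2}^2\big)\;.
\]
\end{lemma}

\begin{proof}
For $H\in\mc W$, an integration by parts and the stationarity of $\bar\rho$ give
\begin{equation}
\label{quad}
I_{P+H}(\rho)=I_P(\rho)+\int_{-\infty}^0
\big\{\langle R_1,H\rangle-\langle\chi(\rho),|\nabla H|^2\rangle\big\}\,dt\;.
\end{equation}
Hence $I(\rho)\le I_P(\rho)+C\tn{R_1}_{-1}^2$. Multiply $\rho-\bar\rho$ by a
smooth function of time which vanishes before $-T-1$ and equals one after $-T$.
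This produces a path. Its action tends to $I(\rho)$ as $T\to\infty$, since
$\rho-\bar\rho\in\mc W$. This proves the upper bound on $V(\rho_0)$.

Let now $\pi$ be any path with $\pi_0=\rho_0$, and set $z:=\pi-\rho$. Write
$U(\pi)-U(\rho)=Az$ and $\chi(\pi)-\chi(\rho)=Bz$, where $A$ and $B$ are the
averages of $D$ and $\chi'$ between $\rho$ and $\pi$. Let
$b:=B(Ee_1+2\nabla P)$. By \eqref{quad},
\begin{align*}
I_{P+H}(\pi)-I_P(\rho)=\int_{-\infty}^0\big\{
&\langle R_1,H\rangle-\langle\chi(\pi),|\nabla H|^2\rangle
-\langle z,R_2\rangle\\
&-\langle z,\partial_tH+A\Delta H+b\cdot\nabla H\rangle-\mc E_t\big\}\,dt\;,
\end{align*}
where
\[
\mc E_t:=\langle(A-D(\rho))z,\Delta P\rangle
+\langle(B-\chi'(\rho))z,E\partial_1P+|\nabla P|^2\rangle\;.
\]
By hypothesis $|\mc E_t|\le C\delta\|z_t\|^2$. Choose for $H$ the function given
by Lemma~\ref{t:par}, multiplied by $\eta>0$. Then
\[
I(\pi)-I_P(\rho)\ge(\eta-C\eta^2-C\delta)\tn z^2
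-\big(C\eta\tn{R_1}_{-1}+\tn{R_2}\big)\tn z\;.
\]
Take first $\eta$ and then $\delta$ small, and minimize over $\tn z$.
\end{proof}

From now on, coefficients written without an argument are evaluated at
$\bar\rho(x_1)$. Let
\[
\mc L:=D\Delta+E\chi'\partial_1\;,\qquad
\mc L^*h:=\Delta(Dh)-E\,\partial_1(\chi'h)\;,
\]
with Dirichlet boundary conditions. By \eqref{stat}, $\partial_1(Dm)=E\chi'm$.
Therefore $m\mc LP=\nabla\cdot(Dm\nabla P)$ and $\mc L^*(mh)=m\mc Lh$. Thus
$\mc L$ is self-adjoint and negative definite in $L_2(m\,dx)$, with compact
resolvent. Let $\mc D_0$ be the linear span of its eigenfunctions, and let
$\mc D$ be the intersection of the domains of its powers. The space $\mc D$
contains $\mc D_0$ and $C^\infty_c(\Omega)$. Write $P^t:=e^{t\mc L}P$ and define
\[
\mc K:=-J\int_0^\infty e^{t\mc L}\,\beta\,e^{t\mc L}\,dt\;,\qquad
\mc C:=\kappa+m\mc K\;.
\]
The operator $\mc C$ plays the role of the covariance of the density.

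\begin{lemma}
\label{t:cov}
The operator $\mc K$ is bounded from $L_2$ to $H^1_0$. The operator $\mc C$ is
symmetric in $L_2$, and it is an isomorphism of $L_2$ and of $H^1_0$. For
$P\in\mc D_0$, the function $\mc KP$ is smooth and
\begin{gather}
\label{lyap}
\mc L\mc KP+\mc K\mc LP=J\beta P\;,\qquad
\mc L^*\mc CP+\mc C\mc LP=2\nabla\cdot(\chi\nabla P)\;,\\
\label{var}
\langle P,\mc CP\rangle=2\int_0^\infty\langle\chi,|\nabla P^t|^2\rangle\,dt\;.
\end{gather}
If $\beta$ is constant on $[\rho_-,\rho_+]$, these identities hold for
$P\in\mc D$, and
\begin{equation}
\label{cexp}
\mc CP=\kappa P+c\,m\,w\;,\qquad\text{where }\ P=-\mc Lw\;,\quad c:=-J\beta/2\;.
\end{equation}
\end{lemma}

\begin{proof}
The norm of $e^{t\mc L}$ from $L_2$ to $H^1_0$ is at most $Ct^{-1/2}e^{-c_0t}$
for some $c_0>0$, which gives the first claim. The operator $\mc K$ is symmetric
in $L_2(m\,dx)$, so $\mc C$ is symmetric in $L_2$.

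If $\mc LP=-\mu P$, then $\mc KP=-J(\mu-\mc L)^{-1}(\beta P)$. This function is
smooth and satisfies the first identity in \eqref{lyap}. By \eqref{stat},
$\partial_1\chi-E\gamma\chi=-J\gamma$, so
\[
\mc L^*(\kappa P)+\kappa\mc LP
=2\nabla\cdot(\chi\nabla P)+P\,\partial_1(\partial_1\chi-E\gamma\chi)
=2\nabla\cdot(\chi\nabla P)-J\beta mP\;.
\]
The second identity follows. Differentiating $\langle P^t,\mc CP^t\rangle$ in
time gives \eqref{var}. In particular $\mc C$ is coercive, hence invertible, in
$L_2$. If $\mc CP\in H^1_0$, then $P=(\mc CP-m\mc KP)/\kappa$ belongs to
$H^1_0$, so $\mc C$ is also an isomorphism of $H^1_0$.

For constant $\beta$ we have $\mc K=c(-\mc L)^{-1}$, and the same computations
apply in $\mc D$.
\end{proof}

\begin{lemma}
\label{t:exp}
\emph{(i)} For $r\in C^\infty_c(\Omega)$,
\[
V(\bar\rho+\epsilon r)=\frac{\epsilon^2}2\langle r,\mc C^{-1}r\rangle
+o(\epsilon^2)\;.
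\]
\emph{(ii)} Assume that $\beta$ is constant on $[\rho_-,\rho_+]$. For
$w\in\mc D$, let $P:=-\mc Lw$, $r(w):=\mc CP$ and
\begin{equation}
\label{src}
S(w):=\int_\Omega\Big\{\frac12\,r(w)^2\big(D'\Delta P+E\chi''\partial_1P\big)
+\chi'\,r(w)\,|\nabla P|^2\Big\}\,dx\;.
\end{equation}
Then
\[
V(\bar\rho+\epsilon r(w))=\frac{\epsilon^2}2\langle P,\mc CP\rangle
-\epsilon^3\int_0^\infty S(w^t)\,dt+O(\epsilon^4)\;.
\]
\end{lemma}

\begin{proof}
For (i), fix $P\in\mc D_0$ and set $h:=r-\mc CP$. Apply Lemma~\ref{t:ver} to the
pair
\[
\rho_t=\bar\rho+\epsilon\big(\mc CP^{|t|}+e^th\big)\;,\qquad
P_t=\epsilon P^{|t|}\;.
\]
By \eqref{lyap}, $\tn{R_1}_{-1}\le C|\epsilon|\,\|h\|_{H^1}+O(\epsilon^2)$ and
$\tn{R_2}=O(\epsilon^2)$. The term of the time integral in $I_{P}(\rho)$ which
is bilinear in $\rho-\bar\rho$ and $P_t$ vanishes, because
$\partial_tP_t+\mc LP_t=0$. Using \eqref{var}, we obtain
\[
\Big|V(\bar\rho+\epsilon r)-\epsilon^2\Big(\langle r,P\rangle
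-\frac12\langle P,\mc CP\rangle\Big)\Big|
\le C\epsilon^2\|h\|_{H^1}^2+O(|\epsilon|^3)\;.
\]
Since $\mc D_0$ is dense in $H^1_0$, we may let $P$ tend to $\mc C^{-1}r$ in
$H^1_0$. This proves (i).

For (ii), use the same pair with $P=-\mc Lw$ and $h=0$. Both residuals are then
$O(\epsilon^2)$, so $V=I_P(\rho)+O(\epsilon^4)$. The cubic term in the Taylor
expansion of $I_P(\rho)$ is $-\int_0^\infty S(w^t)\,dt$.
\end{proof}

\section{The solvable models}
\label{sec4}

In this section we prove Theorem~\ref{t:yes} by constructing the optimal paths,
following \cite{BGLa}. Set $P=s'(\rho)-\varphi$ and reverse time, so that
$t\ge0$. A direct computation turns the Hamilton equations into
\begin{align}
\label{h1}
\partial_t\rho&=\nabla\cdot\big[\nabla U(\rho)
+\chi(\rho)(Ee_1-2\nabla\varphi)\big]\;,\\
\label{h2}
\partial_t\varphi&=-D(\rho)\big[\Delta\varphi
+\gamma(\rho)\,\nabla\varphi\cdot(\nabla\varphi-Ee_1)\big]\;.
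\end{align}
Suppose that a solution is smooth for $t>0$, converges to
$(\bar\rho,\bar\varphi)$ in $C^1$, and satisfies the hypotheses of
Lemma~\ref{t:ver}. The Hamiltonian
$\langle\chi(\rho)\nabla P-\nabla U(\rho)+E\chi(\rho)e_1,\nabla P\rangle$ is
conserved and tends to zero, so it vanishes. Lemma~\ref{t:ver} then gives
\begin{equation}
\label{val}
V(\rho_0)=\int_0^\infty\langle\chi(\rho),|\nabla P|^2\rangle\,dt
=-\int_0^\infty\langle P,\partial_t\rho\rangle\,dt\;.
\end{equation}

We use the principle of linearized stability together with Schauder estimates
\cite{LSU,Lu}, in the following form. Consider a smooth stationary solution of a
quasilinear parabolic Dirichlet problem, whose linearization has spectrum in the
open left half-plane. Let $a\in\{2,3\}$ and $\alpha\in(0,1)$. Take a smooth
initial datum at a small distance $\epsilon$ from it in $C^{a+\alpha}$, which
satisfies the first order compatibility conditions. Then the solution is global,
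it is smooth for $t>0$, and its distance from the stationary solution in
$C^{a+\alpha}$ is at most $C\epsilon e^{-c_0t}$.

\begin{proof}[Proof of Theorem~\ref{t:yes} (i)]
By \eqref{stat}, $\chi\,(\bar\varphi'-E)=-J$. Differentiating, we get
$\bar\varphi''+\gamma\,q(\bar\varphi')=0$. Since $\gamma$ is constant,
$\varphi=\bar\varphi$ solves \eqref{h2} for every $\rho$. Equation \eqref{h1} is
then a parabolic equation with stationary solution $\bar\rho$. In the variable
$P$ it reads $R_2=0$, so its linearization is $\mc L$. The datum
$\bar\rho+\epsilon r$ is compatible, as $r$ has compact support. Thus
\eqref{val} applies, and it gives the stated formula. This formula is of finite
type, with no need for an auxiliary field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:yes} (ii)]
Equation \eqref{el} is the Euler--Lagrange equation of $\mc G(\rho,\cdot)$, and
$\bar\varphi$ solves it for $\rho=\bar\rho$. Write a variation of $f(\varphi)$
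as $cmw$, with $w(\pm1)=0$. Since $q(\bar\varphi')=-Jm/\chi^2$, the
corresponding variation of the right hand side of \eqref{el} is
$cmw-\chi\mc Lw=\mc C(-\mc Lw)$. By Lemma~\ref{t:cov} it vanishes only if $w=0$.
Hence (F2) holds, and $\Phi$ is defined by the implicit function theorem.

Given $\rho_0=\bar\rho+\epsilon r$, let $f(\varphi_t)$ be the solution of
\eqref{hyd} with $\varphi_0=\Phi(\rho_0)$. Set
\[
p:=\varphi'\;,\qquad g:=\chi'(f(\varphi))\;,\qquad
h:=\beta\chi(f(\varphi))\;,\qquad v:=\partial_t\varphi\;,
\]
and write $q=q(p)$. Equation \eqref{hyd} reads $v=\varphi''+gq$, or equivalently
$\partial_tg=[h(p-E)]'$.

By \eqref{el}, $v_0(\pm1)=0$, which is the compatibility condition. The
linearization of \eqref{hyd} is $\mc L^*$. Hence $\varphi_t-\bar\varphi$ is
$O(\epsilon e^{-c_0t})$ in $C^{3+\alpha}$. The function $v$ solves a linear
parabolic equation with bounded coefficients and datum in $H^1_0$, so the energy
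estimate shows that it belongs to $\mc W$, after time reversal. Define
$\rho_t$ by \eqref{el}, that is,
\[
\rho=f(\varphi)-2\xi/\beta\;,\qquad \xi:=v/q\;.
\]
Then $(\rho,P)$ satisfies the hypotheses of Lemma~\ref{t:ver}. No bound on $P''$
is needed there, because $D'=0$.

We check the Hamilton equations. As $\chi$ is quadratic,
\[
\chi'(\rho)=g-2\xi\;,\qquad \beta\chi(\rho)=h+2\xi(\xi-g)\;,
\]
and moreover $\varphi''=q(\xi-g)$. Therefore $-\varphi''-\chi'(\rho)q=q\xi=v$,
which is \eqref{h2}.

Next, $\beta\rho=-g-2[K_1'(p)]'$ up to a constant, so
$\beta\,\partial_t\rho=-[h(p-E)+2v'/q]'$. On the other hand,
$\beta\rho'=hp-2\xi'$ and $v'/q=\xi'+\xi(\xi-g)(2p-E)$. Hence
\[
\beta\big[\rho'+\chi(\rho)(E-2p)\big]=-h(p-E)-2v'/q\;,
\]
which gives \eqref{h1}.

Finally, $\varphi_t$ is a critical point of $\mc G(\rho_t,\cdot)$, so
$\frac d{dt}\mc G(\rho_t,\varphi_t)=\langle P,\partial_t\rho\rangle$. The
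formula follows from \eqref{val}.
\end{proof}

\section{The obstruction at the reservoirs}
\label{sec5}

In this section we prove item (i) of Theorem~\ref{t:no}. Here and in the next
section we assume that $V$ is of finite type, and we write
\[
Y^\epsilon=\bar Y+\epsilon Y_1+\epsilon^2Y_2+\cdots\;,\qquad
V(\bar\rho+\epsilon r)=\epsilon^2V_2(r)+\epsilon^3V_3(r)+O(\epsilon^4)\;.
\]
Expanding \eqref{bvp}, we see that $\mc FY_j$ is a polynomial in the jets of
$r,Y_1,\dots,Y_{j-1}$ and their boundary values. By (F2), $Y_j$ is a homogeneous
polynomial of degree $j$ in $r$. So is $V_j$. It is the sum of
$\partial_Y\mc G[Y_j]$, where the derivative is taken at $(\bar\rho,\bar Y)$,
and of integrals of polynomials in the jets of $r,Y_1,\dots,Y_{j-1}$.

By the open mapping theorem, $\mc F^{-1}$ is continuous. It commutes with the
translations of $\bb T^{d-1}$. On functions of $x_1$ alone, the linear problem
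is an ordinary differential system in normal form. By variation of constants,
for a source $h=h(x_1)$ and constant boundary data $h_\partial$,
\begin{equation}
\label{voc}
\mc F^{-1}(h,h_\partial)(x)=\int_{-1}^xR(x,y)\,h(y)\,dy
+\sum_aZ_a(x)\,\ell_a(h,h_\partial)\;.
\end{equation}
The sum is finite, and $R$ and $Z_a$ are smooth. Each $\ell_a$ is the integral
of $h$ against a smooth function, plus a linear function of $h(\pm1)$ and
$h_\partial$. It follows that
$\partial_Y\mc G[\mc F^{-1}(h,h_\partial)]$ has the same form as the $\ell_a$.

In the rest of this section all functions depend only on $x_1$. The operators
$\mc L$, $\mc K$ and $\mc C$ preserve this class. We call a kernel on $[-1,1]^2$
\emph{piecewise $C^a$} if its restrictions to $\{x<y\}$ and $\{x>y\}$ have $C^a$
extensions to the two closed triangles. Piecewise smooth kernels are stable
under composition.

\begin{lemma}
\label{t:ker}
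We have $\mc KP(x)=\int_{-1}^1K(x,y)P(y)\,m(y)\,dy$, where $K$ is symmetric,
continuous and piecewise $C^2$.
\end{lemma}

\begin{proof}
Let $r\in C_c^\infty(-1,1)$. By \eqref{voc} and integration by parts, $Y_1$ and
each of its derivatives are obtained from $r$ by a differential operator plus an
integral operator with piecewise smooth kernel. Their boundary values are
integrals of $r$ against smooth functions.

The data of the problem for $Y_2$ are quadratic in these quantities and in the
derivatives of $r$. By the remark following \eqref{voc}, $V_2(r)$ is a finite
sum of integrals of products of two of them, with smooth weights, and of
products of two boundary values. Consequently
\[
2V_2(r)=\langle r,\mc Ar\rangle+\langle r,kr\rangle\;,
\]
where $\mc A$ is a formally symmetric differential operator, and $k$ is an
integral operator with symmetric, piecewise smooth kernel. By symmetry, this
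kernel is continuous.

By Lemma~\ref{t:exp} (i), $\mc A+k=\mc C^{-1}$ on $C_c^\infty(-1,1)$. The
operator $\mc B:=m\mc K$ is compact, hence so is $\mc C^{-1}-\kappa^{-1}$. A
differential operator which is compact in $L_2$ vanishes. Thus
$\mc C^{-1}=\kappa^{-1}+k$, and
\[
\mc B=-\kappa k\kappa+\kappa k\,\mc C\,k\kappa
=-\kappa k\kappa+\kappa k\kappa k\kappa+\kappa k\,\mc B\,k\kappa\;.
\]
The map $x\mapsto k(x,\cdot)$ is continuous in $L_2$, so the first expression
shows that $\mc B$ has a continuous kernel. In the second expression, the first
two terms have piecewise smooth kernels. The last one has a $C^2$ kernel,
because $k$ maps $C^0$ boundedly into $C^2$. Dividing the kernel of $\mc B$ by
$m(x)m(y)$ gives $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no} (i)]
The first identity in \eqref{lyap} gives, in the sense of distributions,
\[
(\mc L_x+\mc L_y)K=\frac{J\beta}{m}\,\delta(x-y)\;.
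\]
Moreover $K(-1,y)=0$, since $\mc K$ takes values in $H^1_0$. From now on $K$
denotes the restriction to the closed triangle $\{x\le y\}$, where it is $C^2$.
It satisfies $(\mc L_x+\mc L_y)K=0$ there. By symmetry, the singular part of the
equation reads
\begin{equation}
\label{jump}
(K_y-K_x)(x,x)=\frac{J\beta}{2Dm}(x)\;.
\end{equation}

At the corner $(-1,-1)$ we have $K_y=K_{yy}=0$. Hence $K_x=-J\beta/(2Dm)$ there,
and the equation gives
\[
K_{yy}-K_{xx}=E\gamma K_x=-E\gamma\,\frac{J\beta}{2Dm}\;.
\]
On the other hand, differentiate \eqref{jump} along the diagonal. Since
$(Dm)'=E\gamma Dm$, we find
\[
K_{yy}-K_{xx}=\frac{J\beta'(\bar\rho)}{2D}-E\gamma\,\frac{J\beta}{2Dm}\;.
\]
As $J\ne0$, we conclude that $\beta'(\rho_-)=0$. The corner $(1,1)$ gives
$\beta'(\rho_+)=0$ in the same way.
\end{proof}

\section{The obstruction in the bulk}
\label{sec6}

In this section we prove item (ii) of Theorem~\ref{t:no}. We assume that $\beta$
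is a nonzero constant on $[\rho_-,\rho_+]$, so that $c=-J\beta/2\ne0$.

For $w\in C_c^\infty(\Omega)$, both $P=-\mc Lw$ and $r(w)=\kappa P+cmw$ have
compact support. For a cubic form $\mc N$ on $C^\infty_c(\Omega)$, set
\[
\dot{\mc N}(w):=\frac d{d\tau}\,\mc N(w+\tau\mc Lw)\Big|_{\tau=0}\;.
\]
Accordingly, $\dot w=-P$ and $\dot P=\mc LP$. Let $\mc V(w):=V_3(r(w))$. By
Lemma~\ref{t:exp} (ii), $\mc V$ is the restriction to $C_c^\infty(\Omega)$ of
the cubic form $-\int_0^\infty S(w^t)\,dt$ on $\mc D$. Therefore
\begin{equation}
\label{coh}
\dot{\mc V}=S\;.
\end{equation}

A \emph{local form of order at most $j$} is a finite sum of integrals
$\int a\,\partial^{\alpha_1}w\,\partial^{\alpha_2}w\,\partial^{\alpha_3}w\,dx$,
with $a$ smooth and $|\alpha_1|+|\alpha_2|+|\alpha_3|\le j$. We first remove
from $S$ the terms which do not obstruct \eqref{coh}.

\begin{lemma}
\label{t:red}
There are a local form $\mc M$, and a local form $S_4$ of order at most four,
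such that
\[
S=\dot{\mc M}+\int_\Omega\big\{a_0\,P^3+a_1\,P^2\,\partial_1w\big\}\,dx+S_4\;,
\]
where
\[
a_0:=\frac{c\,m\,\kappa\,D'}{6D}\;,\qquad
a_1:=c\,\beta\,m\,\Big(\frac{E\chi}2-J\Big)\;.
\]
\end{lemma}

\begin{proof}
We write $\equiv$ between two integrands if their integrals differ by some
$\dot{\mc M}$ and a local form of order at most four. For a smooth $a$, the
forms $\int aP^3$ and $\int awP^2$ give
\[
aP^2\dot P\equiv0\;,\qquad a\,wP\dot P\equiv\tfrac12\,aP^3\;.
\]
Since $D'\Delta P+E\chi''\partial_1P=(D'/D)\dot P+E\beta D\,\partial_1P$, the
integrand of \eqref{src} is the sum of four terms, which we reduce in turn.
With $r=r(w)$, the first two are
\begin{align*}
\frac{D'}{2D}\,r^2\dot P&\equiv\frac{cm\kappa D'}{2D}\,P^3\;,\\
\frac{E\beta D}2\,r^2\partial_1P&\equiv
-\frac{E\beta}6\,\partial_1(D\kappa^2)\,P^3
-\frac{E\beta\chi cm}2\,P^2\partial_1w\;.
\end{align*}

For the third, use $6PD|\nabla P|^2=\mc L(P^3)-3P^2\dot P$ to get
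\[
\gamma\kappa\,P\,D|\nabla P|^2\equiv\tfrac16\,\mc L^*(\gamma\kappa)\,P^3\;.
\]
By \eqref{stat}, $m\chi=ED\kappa^2-J\kappa$. Also $\kappa'=\gamma-\kappa D'/D$.
Hence
\[
\mc L^*(\gamma\kappa)=\partial_1(\beta m\chi-J\gamma^2)
=E\beta\,\partial_1(D\kappa^2)+2cm\,(3\gamma-\kappa D'/D)\;.
\]

For the fourth, use $2D|\nabla P|^2=\mc L(P^2)-2P\dot P$, together with
$\mc L^*(m\gamma w)=m\mc L(\gamma w)$ and
$\mc L(\gamma w)=-\gamma P+2D\beta m\,\partial_1w+w\,\mc L\gamma$. This gives
\[
c\gamma m\,w\,D|\nabla P|^2\equiv-c\gamma m\,P^3+c\beta Dm^2\,P^2\partial_1w\;.
\]
Add the four contributions, and use $Dm=E\chi-J$.
\end{proof}

Set $\mc N:=\mc V-\mc M$. We also write $\mc N$ for the associated symmetric
trilinear form, extended to complex functions. We evaluate it on rapidly
oscillating functions.

Let $\sigma(x_1,k)$ be the principal symbol of the interior equation of $\mc F$.
It is a $\nu\times\nu$ matrix, homogeneous of degree $n$ in $k\in\bb R^d$. Let
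$\mc T$ be the set of triples $\mathbf k=(k_1,k_2,k_3)$ of vectors of $\bb R^d$
such that $k_1+k_2+k_3=0$ and $\sigma(x_1,k_j)$ is invertible for all $x_1$ and
$j$. It is open in the space $\{k_1+k_2+k_3=0\}$. By (F2), it contains
$(e_1,e_1,-2e_1)$.

We call a function of $(x,\mathbf k)$ \emph{admissible} if it has the form
\begin{equation}
\label{adm}
M(x,\mathbf k)\,\prod_{j=1}^3\big[\det\sigma(x_1,k_j)\big]^{-N}\;,
\end{equation}
where $N\ge0$ and $M$ is a polynomial in $\mathbf k$ with coefficients smooth in
$x$. Admissible functions form an algebra, stable under differentiation in $x$.
Fix a small ball $\mc O$ whose closure is contained in $\Omega$.

\begin{lemma}
\label{t:wkb}
For $\mathbf k\in\mc T$ and $\omega_j\in C^\infty_c(\mc O)$, let
$w_j:=\omega_je^{i\lambda k_j\cdot x}$. As $\lambda\to\infty$ there is an
asymptotic expansion
\[
\mc N(w_1,w_2,w_3)\sim\sum_{p\le p_1}\lambda^p
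\int\omega_1\,\mathfrak n_p(\omega_2,\omega_3)\,dx\;,
\]
where $p$ runs over the integers up to a fixed $p_1$, and each $\mathfrak n_p$
is a bidifferential operator with admissible coefficients.
\end{lemma}

\begin{proof}
The claim is clear for the local form $\mc M$, so we consider $\mc V$. A
\emph{packet of frequency $k$} is a family of functions which has an asymptotic
expansion $e^{i\lambda k\cdot x}\sum_{p\le p_2}\lambda^pu_p$ in
$C^\infty(\overline\Omega)$, with amplitudes $u_p$ supported in
$\overline{\mc O}$. Its boundary values are $O(\lambda^{-\infty})$.

Suppose that the source of the linear problem is a packet of frequency $\pm k_j$
and that the boundary data are $O(\lambda^{-\infty})$. Then the solution is a
packet of the same frequency. Indeed, after conjugation by the exponential, the
interior operator is $(\pm i\lambda)^n\sigma(x_1,k_j)$ plus differential
operators multiplied by lower powers of $\lambda$. The amplitudes are thus
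determined recursively, by applying differential operators and
$\sigma(x_1,k_j)^{-1}$. A sufficiently long partial sum solves the problem up to
an arbitrarily high power of $1/\lambda$, and the continuity of $\mc F^{-1}$
controls the error.

Now polarize $Y_1$, $Y_2$ and $Y_3$. The functions $r_j:=r(w_j)$ are packets of
frequency $k_j$, and hence so are the $Y_1(r_j)$. The function $Y_2(r_j,r_l)$ is
then a packet of frequency $k_j+k_l$, which is the opposite of the remaining
wave vector. The source $h$ of the problem for $Y_3(r_1,r_2,r_3)$ is a packet of
frequency zero, and its boundary data are $O(\lambda^{-\infty})$. All the
amplitudes are multilinear differential expressions in the $\omega_j$ with
admissible coefficients.

Apart from $\partial_Y\mc G[Y_3]$, the terms of $V_3(r_1,r_2,r_3)$ are boundary
terms, which are $O(\lambda^{-\infty})$, and integrals of packets of frequency
zero. The functional $h\mapsto\partial_Y\mc G[\mc F^{-1}(h,0)]$ is continuous
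and invariant under the translations of $\bb T^{d-1}$. It therefore depends only
on the average of $h$ over $\bb T^{d-1}$. By \eqref{voc}, on sources which
vanish near the boundary it is the integral against a fixed smooth function. So
$\partial_Y\mc G[Y_3]$ has an expansion of the same kind. An integration by
parts removes the derivatives from $\omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no} (ii)]
By \eqref{coh} and Lemma~\ref{t:red},
\begin{equation}
\label{fin}
\dot{\mc N}=\int_\Omega\big\{a_0P^3+a_1P^2\partial_1w\big\}\,dx+S_4\;.
\end{equation}
Let $k_j^1$ be the first component of $k_j$. On the space $\{k_1+k_2+k_3=0\}$
define the polynomials
\[
Q:=\sum_{j=1}^3|k_j|^2\;,\qquad N_0:=\prod_{j=1}^3|k_j|^2\;,\qquad
N_1:=\sum_{j=1}^3k_j^1\prod_{l\ne j}|k_l|^2\;.
\]
We have $\mc Lw_j=(-\lambda^2D|k_j|^2\omega_j+O(\lambda))e^{i\lambda k_j\cdot x}$.
Hence the polarization of the right hand side of \eqref{fin}, evaluated at
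$(w_1,w_2,w_3)$, equals
\[
\lambda^6N_0\int a_0D^3\,\omega_1\omega_2\omega_3\,dx+O(\lambda^5)\;.
\]
If $a_0$ vanishes identically, it equals
\[
\frac i3\,\lambda^5N_1\int a_1D^2\,\omega_1\omega_2\omega_3\,dx+O(\lambda^4)\;.
\]

The polarization of the left hand side is the sum of the three terms obtained by
applying $\mc L$ to one argument of $\mc N$. Fix $\mathbf k\in\mc T$, and
suppose that $\mathfrak n_{p'}=0$ for $p'>p$. Then the coefficient of
$\lambda^{p+2}$ in this sum is
$-\int\omega_1\,(T\mathfrak n_p)(\omega_2,\omega_3)\,dx$, where
\[
(T\mathfrak n)(\omega_2,\omega_3):=|k_1|^2D\,\mathfrak n(\omega_2,\omega_3)
+|k_2|^2\,\mathfrak n(D\omega_2,\omega_3)
+|k_3|^2\,\mathfrak n(\omega_2,D\omega_3)\;.
\]
The map $T$ multiplies the part of highest order of $\mathfrak n$ by $DQ>0$. It
is therefore injective and preserves the order.

Comparing the two sides of \eqref{fin}, by descending induction on $p$, we find
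that $\mathfrak n_p=0$ for $p>4$, and that $\mathfrak n_4$ has order zero, with
coefficient $-a_0D^2N_0/Q$. If $a_0$ vanishes identically, then
$\mathfrak n_4=0$ and $\mathfrak n_3$ has order zero, with coefficient
$-(i/3)\,a_1D\,N_1/Q$.

By Lemma~\ref{t:wkb}, these coefficients have the form \eqref{adm}. Fix $x$,
clear the denominators, and take real or imaginary parts. As $\mc T$ is open and
not empty, we obtain an identity between real polynomials. It shows that $Q$
divides
\[
a_0(x_1)\,N_0\prod_j[\det\sigma(x_1,k_j)]^N\;,
\]
or the same expression with $a_1N_1$ in place of $a_0N_0$ when $a_0$ vanishes
identically.

Now $Q$ is a positive definite quadratic form in $2d\ge2$ variables, so it is
irreducible over $\bb R$. It divides no nonzero polynomial in a single vector
$k_j$, because every divisor of such a polynomial depends on $k_j$ alone. In
particular, it divides neither $N_0$ nor any of the determinants. Hence
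$a_0(x_1)=0$ for $x\in\mc O$. The ball $\mc O$ is arbitrary, so $a_0$ vanishes
identically. That is, $D$ is constant on $[\rho_-,\rho_+]$.

Since $\beta\ne0$, the mobility is not constant on this interval. As also
$J\ne0$, the function $a_1$ does not vanish identically. Choosing $\mc O$ where
$a_1\ne0$, we conclude that $Q$ divides $N_1$.

For $d=1$ this is indeed the case, since $N_1=-\frac12k_1k_2k_3\,Q$. For $d\ge2$,
restrict the two polynomials to
\[
k_1=e_1\;,\qquad k_2=-\tfrac12e_1+\mu e_2\;,\qquad
k_3=-\tfrac12e_1-\mu e_2\;,
\]
and set $\zeta:=\frac14+\mu^2$. Then $Q=1+2\zeta$ and $N_1=\zeta^2-\zeta$. At
the complex values of $\mu$ for which $\zeta=-1/2$, we have $Q=0$ and
$N_1=3/4$. So $Q$ does not divide $N_1$ when $d\ge2$, and therefore $d=1$.
\end{proof}

\end{document}
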